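\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{introtheo}{Theorem}
\newtheorem{introcor}[introtheo]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\O{\mathcal{O}}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\R{\mathcal{R}}
\def\M{\mathcal{M}}
\def\BB{\mathbf{B}}
\def\WW{\mathbf{W}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\s{\mathfrak{s}}
\def\Ft{\widetilde F}
\def\ur{\mathrm{ur}}
\def\rig{\mathrm{rig}}
\def\sep{\mathrm{sep}}
\def\ent{\mathrm{int}}
\def\GL{\mathrm{GL}}
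\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{id}}

\title{$p$-adic Galois representations and rigidity of the field of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The theories of $(\varphi,\Gamma)$-modules and of $(\varphi,\tau)$-modules
begin by restricting a representation of the Galois group of a $p$-adic
field to the Galois group of a field of norms $k((u))$, which depends only
on $k$. We prove, for $p$ odd, that this restriction still determines the
tower: an isomorphism between the fields of norms of two Kummer or
cyclotomic towers which matches two infinitely ramified representations
comes from an isomorphism of the towers. More generally, representations
coming from inequivalent towers are independent. The main step is a
theorem in characteristic $p$: an infinitely ramified representation is
overconvergent for at most one lift of Frobenius, up to conjugacy. We also
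characterize the $\varphi$-modules which come from a given Kummer tower.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\bigskip
\noindent\hrulefill
\bigskip

Let $k$ be a perfect field of odd characteristic $p$. Put $W = W(k)$ and
$F = k((u))$, and let $I_F \subset G_F$ be the inertia group and the
absolute Galois group of $F$. A \emph{$p$-adic field} is a complete
discretely valued field of characteristic $0$ with perfect residue field of
characteristic $p$. Representations are continuous and finite-dimensional
over $\Q_p$.

The representations of the Galois group $G_K$ of a $p$-adic field are
described by Fontaine's $(\varphi,\Gamma)$-modules \cite{fontaine}, which
use the cyclotomic tower $K_\infty = K(\mu_{p^\infty})$. They are also
described by Caruso's $(\varphi,\tau)$-modules \cite{caruso}, which use the
Kummer tower $K_\infty = \bigcup_n K(\pi_n)$, where $(\pi_n)$ is a
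compatible system of $p^n$-th roots of a uniformizer $\pi$. Both
constructions first identify $\Gal(\bar K/K_\infty)$ with $G_F$ through the
field of norms \cite{wintenberger}. This gives an étale $\varphi$-module
over the $p$-adic completion $\E^\ent$ of $W((u))$.

This first step seems to forget the field. The group $G_F$ is the same for
all towers with residue field $k$, and the identification can be twisted by
any automorphism of $F$. Moreover, every torsion representation of $G_F$
extends to a finite layer of every tower. The purpose of this article is to
show that in characteristic $0$ the opposite happens: \emph{a single
infinitely ramified $\varphi$-module, without $\Gamma$ or $\tau$,
determines the tower it comes from.}

\medskip

We begin, in \S\ref{sec:frob}, with a statement which involves only $F$.
Call a lift of Frobenius $\sigma$ on $\E^\ent$ \emph{overconvergent} if the
series $\sigma(u)$ converges on an annulus $\rho < |u| < 1$. Each such lift
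attaches an étale $\varphi$-module to a representation $V$ of $G_F$. We say
that $V$ is overconvergent for $\sigma$ if the matrix of Frobenius is
overconvergent in some basis of this module.

\begin{introtheo}
\label{theo:frob}
Let $V$ be a representation of $G_F$ on which $I_F$ has infinite image. If
$V$ is overconvergent for two overconvergent lifts of Frobenius, then these
lifts are conjugate under an automorphism of $\E^\ent$ which is the
identity modulo $p$.
\end{introtheo}

Tsuzuki \cite{tsuzuki} proved that inertia has finite image when both the
Frobenius and the connection of $V$ are overconvergent. Since an
overconvergent connection allows one to pass from one lift to any other,
Theorem \ref{theo:frob} strengthens his result. Our proof uses it: we show
that two Frobenius structures force the connection to be overconvergent.
The statement is modelled on the rationality of series which satisfy two
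independent Mahler equations \cite{adbell,schsin}, and it resembles the
smooth rigidity of expanding maps with matching potentials \cite{gogolev}.

\medskip

In \S\ref{sec:poles} we fix a Kummer tower, so that $\varphi(u) = u^p$. Let
$E$ be the minimal polynomial of $\pi$ over $W[1/p]$, let $\lambda =
\prod_{n \geq 0} \varphi^n(E(u)/E(0))$, and let $\R$ be the Robba ring.

\begin{introtheo}
\label{theo:crit}
A representation of $\Gal(\bar K/K_\infty)$ extends to
$\Gal(\bar K/K(\pi_n))$ for some $n$ if and only if it is overconvergent
and its $\varphi$-module $D$ over $\R$ admits an operator $\nabla : D \to
\lambda^{-1} D$ which satisfies the Leibniz rule for $u \frac d{du}$ and the
relation $\nabla\varphi = p\varphi\nabla$.
\end{introtheo}

Necessity follows from known results. Overconvergence, asked for in
\cite[\S 4]{caruso}, was proved in \cite{gaoliu,gaopoy}, and the operator
was constructed by Gao \cite{gao} and Poyeton \cite{poyeton}. We prove
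sufficiency, which for semistable and potentially semistable
representations goes back to \cite{kisin} and \cite{poyeton}. We also show
that the poles of $\nabla$ cannot be moved: they are determined by
$\varphi$.

\medskip

Our main result is proved in \S\ref{sec:indep}. A \emph{tower over $F$} is
a triple $\T = (K, K_\infty, \iota)$, where $K_\infty/K$ is a Kummer or
cyclotomic tower and $\iota$ is an arbitrary isomorphism from $F$ to its
field of norms. It gives an embedding $G_F \hookrightarrow G_K$. Two towers
are \emph{equivalent} if $\iota_2 \iota_1^{-1}$ is induced, up to a power of
Frobenius, by an isomorphism of valued fields $K_{1,\infty} \to
K_{2,\infty}$.

\begin{introtheo}
\label{theo:indep}
Let $(\T_i)_{i \in S}$ be a finite family of pairwise inequivalent towers
over $F$, and let $\rho_i$ be any representation of $G_{K_i}$. Then the
image of $I_F$ under $(\rho_i)_{i \in S}$ is open in $\prod_{i \in S}
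\rho_i(I_F)$.
\end{introtheo}

\begin{introcor}
\label{cor:rigid}
Let $\T_1$, $\T_2$ be towers over $F$ and let $V_i$ be a representation of
$G_{K_i}$. If the restrictions of $V_1$ and $V_2$ to $I_F$ have a common
subquotient with infinite image, then $\T_1$ and $\T_2$ are equivalent.
\end{introcor}

For instance, the cyclotomic character alone determines a Kummer tower.
Together with a theorem of Abrashkin, this gives an anabelian theorem for
the field $K_\infty$ (Corollary \ref{cor:anab}).

Caruso \cite[\S 4]{caruso} asked how the $(\varphi,\tau)$-modules for
different uniformizers are related to each other and to
$(\varphi,\Gamma)$-modules. Comparisons over larger rings have since been
obtained, see \cite[Theorem F]{poyeton} and \cite{duliu}. Theorem
\ref{theo:indep} shows that no change of variable can give such a
comparison: over the common field of norms, inequivalent towers share
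nothing beyond finite monodromy.

\numberwithin{equation}{section}

\section{Charts and towers}
\label{sec:charts}

To compare several lifts of Frobenius, we place them all in one ring of
Witt vectors. This section sets up that language and states the results
that we quote.

\subsection{Overconvergent Witt vectors}

Let $v$ be the normalized valuation of $F$, let $\Omega$ be the completion
of an algebraic closure of $F$, and let $\Ft \subset \Omega$ be the closure
of the perfection of $F$. By the Ax--Sen--Tate theorem, $\Omega^{G_F} =
\Ft$. For $x = \sum p^n [x_n] \in W(\Omega)$ and $r > 0$, put $v_r(x) =
\inf_n (n + r v(x_n))$. Then $v_r(px) = v_r(x) + 1$ and
\begin{equation}
\label{eq:vr}
\begin{gathered}
v_r(x+y) \geq \min(v_r(x), v_r(y)), \qquad v_r(xy) \geq v_r(x) + v_r(y), \\
v_r(\varphi x) = v_{pr}(x), \qquad
v_s(x) \geq \tfrac s r \, v_r(x) \quad \text{for } s \leq r.
\end{gathered}
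\end{equation}
The relations \eqref{eq:vr} also hold for the truncation $v_{r,m}$, where
the infimum is taken over $n \leq m$. For a matrix, $v_r$ is the minimum
over the entries.

An element $x$ is \emph{overconvergent} if $v_r(x) > -\infty$ for some $r$.
In that case $v_s(x) \geq -Cs$ for some $C$ and all small $s$. Such elements
form a henselian discrete valuation ring $W^\dagger(\Omega)$ with
uniformizer $p$. If $x$ is a unit of this ring and $s$ is small, then
$v_s(x^i/[\bar x]^i - 1) > 0$ for all $i \in \Z$, so that $v_s(x^{\pm 1}) =
\pm s v(\bar x)$. For these facts see \cite[\S 2]{kedlaya}. We put
$W^\dagger(\Ft) = W(\Ft) \cap W^\dagger(\Omega)$.

\begin{lemme}
\label{lem:approx}
Let $x \in W(\Omega)$ and $r, C > 0$. Suppose that, for every $n \geq 1$,
the element $x$ is congruent modulo $p^n$ to an element of valuation $v_r
\geq -Cn$. Then $x$ is overconvergent.
\end{lemme}

\begin{proof}
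The hypothesis gives $v(x_{n-1}) \geq -(C+1)n/r$ for all $n$.
\end{proof}

\subsection{Charts}

\begin{deftn}
A \emph{chart} of $F$ is a $\varphi$-stable subring of $W(\Ft)$ of the form
$$A = \Big\{ \, \sum_{i \in \Z} a_i z^i \ \Big| \ a_i \in W, \
\lim_{i \to -\infty} a_i = 0 \, \Big\},$$
where $z \in W^\dagger(\Ft)$ lifts a uniformizer of $F$ and the series
converge for the weak topology. We call $z$ a \emph{coordinate} and we put
$A^\dagger = A \cap W^\dagger(\Omega)$.
\end{deftn}

A chart is a Cohen ring of $F$. Put $\Lambda = \Z[1/p] \cap [0,1[$. The
next lemma is a form of the normalized traces of \cite{chercolmez}.

\begin{lemme}
\label{lem:decomp}
Let $A$ be a chart with coordinate $z$. Every $x \in W(\Ft)$ is uniquely a
weakly convergent sum $\sum a_{i,\alpha} z^i [\bar z^\alpha]$ over
$(i,\alpha) \in \Z \times \Lambda$, with $a_{i,\alpha} \in W$. There is
$r_0 > 0$, independent of $x$, such that
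$$v_r(x) = \inf_{i,\alpha} \big( v_p(a_{i,\alpha}) + r(i+\alpha) \big)
\qquad \text{for all } r \leq r_0.$$
\end{lemme}

\begin{proof}
For $z = [\bar z]$ this is the usual description of $W(\Ft)$. In general,
choose $r_0$ such that $v_r(z^i/[\bar z]^i - 1) > 0$ for $i \in \Z$ and $r
\leq r_0$. Let $\Theta$ be the continuous $W$-linear map sending $[\bar
z^{i+\alpha}]$ to $z^i [\bar z^\alpha]$. The map $\id - \Theta$ is divisible
by $p$ and decreases neither $v_r$ nor $v_{r,m}$. Hence $\Theta$ has inverse
$\sum_j (\id - \Theta)^j$ and preserves these valuations.
\end{proof}

We call $x_\alpha = \sum_i a_{i,\alpha} z^i \in A$ the \emph{components} of
$x$. They are continuous $A$-linear functions of $x$, they satisfy
$v_r(x_\alpha) \geq v_r(x) - r$, and $x \in A$ if and only if $x_\alpha = 0$
for all $\alpha \neq 0$. In particular $A$ is weakly closed, and so any lift
in $A^\dagger$ of a uniformizer is a coordinate. On $A$, the function $v_r$
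is the Gauss valuation for small $r$. Thus $A^\dagger$ is the usual ring of
overconvergent series. As $v_p(i) = O(\log |i|)$, we deduce:
\begin{equation}
\label{eq:prim}
x \in A \ \text{ and } \ dx/dz \in A^\dagger \quad \Longrightarrow \quad
x \in A^\dagger.
\end{equation}

Let $A^\ur \subset W(\Omega)$ be the $p$-adic completion of the maximal
unramified extension of $A$. Its residue field is $F^\sep$, and $d/dz$
extends to it. If $F'/F$ is finite and separable, then $A' =
(A^\ur)^{G_{F'}}$ is a chart of $F'$. Indeed, by Hensel's lemma in
$W^\dagger(\Omega)$, every element of $F'$ has an overconvergent lift in
$A'$. One recovers $A$ as $A' \cap W(\Ft)$.

\begin{rem}
\label{rem:lifts}
Let $\sigma(u) = u^p + p\Delta(u)$ be an overconvergent lift of Frobenius.
There is a unique Frobenius-equivariant embedding $\E^\ent \to W(F)$ lifting
the identity of $F$. Its image is a chart. To see this, let $z$ be the image
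of $u$ and put $y = z/[u]$, so that $\varphi(y) = y^p + p\Delta(z)/[u]^p$.
Choose $r$ such that $\Delta/u^p$ has Gauss valuation $\geq -1$ at $r/p$.
Modulo $p^{m+2}$, the right-hand side depends only on $y$ modulo $p^{m+1}$.
Hence $v_{r,m}(y) \geq 0$ implies $v_{r,m+1}(y) = v_{r/p,m+1}(\varphi y)
\geq 0$, and $z$ is overconvergent by induction. Two lifts give the same
chart exactly when they are conjugate as in Theorem \ref{theo:frob}.
\end{rem}

\subsection{Overconvergent representations}

Let $V$ be a representation of $G_F$, given by $\rho : G_F \to \GL_d(\Z_p)$.
By \cite[A.1.2]{fontaine} there is a \emph{period matrix} $Y \in
\GL_d(A^\ur)$ with $g(Y) = Y\rho(g)$ for all $g \in G_F$. The columns of
$Y^{-1}$ form a basis of the $\varphi$-module of $V$. The matrices
$B = \varphi(Y) Y^{-1}$ and $\frac{dY}{dz} Y^{-1}$ have entries in $A$.

We say that $V$ is \emph{$A$-overconvergent} if $Y$ can be chosen with
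entries in $W^\dagger(\Omega)$. It amounts to the same to ask that $B \in
\GL_d(A^\dagger)$, since the inequality $v_{pr,m}(Y) \geq v_r(B) +
\frac 1 p v_{pr,m}(Y)$ bounds $v_{pr,m}(Y)$ independently of $m$. It also
amounts to asking that
$$D^\dagger(V) = \big( (A^\ur \cap W^\dagger(\Omega)) \otimes_{\Z_p} V
\big)^{G_F}$$
have dimension $d$ over the field $A^\dagger[1/p]$. The property passes to
direct summands and to open subgroups of $G_F$.

\begin{theo}[{Tsuzuki, \cite[Theorem 4.2.6]{tsuzuki}}]
\label{theo:tsuzuki}
If both $\varphi(Y) Y^{-1}$ and $\frac{dY}{dz} Y^{-1}$ have entries in
$A^\dagger$, then $\rho(I_F)$ is finite.
\end{theo}

\subsection{The chart of a tower}

Let $q \in F$ be an element which is not a $p$-th power, with $v(q) > 0$ or
$v(q-1) > 0$. Then $F$ is finite and separable over $k((q))$, respectively
$k((q-1))$. There is a unique chart containing $[q]$, namely the unramified
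extension with residue field $F$ of the ring of series in $[q]$,
respectively $[q]-1$. We call such a chart \emph{multiplicative}. Since
$d[q]/dz$ is a unit of $A^\dagger$, the derivation $\partial = [q]
\frac d{d[q]}$ is the product of $d/dz$ by a unit of $A^\dagger$. It
satisfies $\partial\varphi = p\varphi\partial$.

Let $\T$ be a tower over $F$. We use $\iota$ to identify $\Ft$ with the tilt
of $\widehat K_\infty$. Let $q \in F$ be the element $(\pi_n)_n$ in the
Kummer case, and $\varepsilon = (\zeta_{p^n})_n$ in the cyclotomic case. The
\emph{chart of $\T$} is the chart containing $[q]$. It is the base ring of
the $(\varphi,\tau)$-modules or $(\varphi,\Gamma)$-modules of $\T$. The ring
of integers of $\widehat K_\infty$ is $W(\O_{\Ft})/(\xi)$, where $\xi =
E([q])$ in the Kummer case and $\xi = ([q]-1)/([q^{1/p}]-1)$ in the
cyclotomic case.

\begin{theo}[\cite{chercolmez} for cyclotomic towers, \cite{gaoliu,gaopoy}
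for Kummer towers]
\label{theo:oc}
The restriction to $G_F$ of any representation of $G_K$ is overconvergent
for the chart of $\T$.
\end{theo}

\begin{lemme}
\label{lem:samechart}
Two towers have the same chart if and only if one of the following holds:
\begin{enumerate}
\item both are cyclotomic and $q_2 = q_1^a$ with $a \in \Z_p^\times$;
\item both are Kummer towers and $q_2 \in k^\times q_1$.
\end{enumerate}
In the first case they are equivalent. In the second case they are
equivalent as soon as $\lambda_1$ and $\lambda_2$, viewed as functions of
$[q_1]$, have a common zero.
\end{lemme}

\begin{proof}
Both conditions are clearly sufficient. Suppose that the two charts equal
$A$, and write $d\log [q_2] = a \, d\log [q_1]$ with $a \in A^\times$.
Frobenius multiplies both forms by $p$, so $\varphi(a) = a$ and $a \in
\Z_p^\times$. Taking residues gives $v(q_2) = a\,v(q_1)$. Hence the towers
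have the same type, and $a = 1$ in the Kummer case. The element
$[q_2]/[q_1]^a$ has zero derivative, so it lies in $W$. This gives the two
cases.

If $(\xi_2) = (\varphi^m \xi_1)$ for some $m \in \Z$, then $\varphi^m$
induces an isomorphism $\widehat K_{1,\infty} \to \widehat K_{2,\infty}$. It
maps $K_{1,\infty}$ onto $K_{2,\infty}$, because these are the subfields of
elements algebraic over $W[1/p]$. The towers are then equivalent. In the
first case $(\xi_1) = (\xi_2)$. In the second case a common zero is a root
of two polynomials $\varphi^a(\xi_1)$ and $\varphi^b(\xi_2)$. Up to units
these are Eisenstein, hence irreducible, so they generate the same ideal.
\end{proof}

\section{Representations overconvergent for two lifts of Frobenius}
\label{sec:frob}

We fix a chart $A$, with a coordinate. We construct operators $D_n$ which
vanish on $A$, preserve overconvergence uniformly in $n$, and act on any
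other chart as a derivation up to a small error. Applied to the matrix which
compares two period matrices, they recover the connection.

\subsection{The operators $D_n$}

A \emph{test form} is a map $\ell : W(\Ft) \to A$ of the form $\ell(x) =
\sum b_\alpha x_\alpha$, where $\alpha$ runs over a finite subset of
$\Lambda \setminus \{0\}$ and $b_\alpha \in A^\dagger$. It is $A$-linear and
vanishes on $A$. By Lemma \ref{lem:decomp}, there is $C$ such that
\begin{equation}
\label{eq:ell}
v_s(\ell(x)) \geq v_s(x) - Cs \qquad \text{for all } x \in W(\Ft)
\text{ and all small } s.
\end{equation}

Let $\WW$ be the $p$-adic closure in $W(\Omega)$ of the union of the rings
$W(\Ft')$, for $F'/F$ finite and separable. It contains $A_2^\ur$ for every
chart $A_2$, and $\WW \cap pW(\Omega) = p\WW$. We have $W(\Ft') = A'
\otimes_A W(\Ft)$, as one checks modulo $p$. Hence $\ell$ extends to an
$A^\ur$-linear map $\WW \to A^\ur$. We put
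$$D_n = \varphi^{-n} \circ \ell \circ \varphi^n : \WW \to W(\Omega).$$
This map is $A^\ur$-linear and vanishes on $A^\ur$. Applying \eqref{eq:ell}
with $s = r/p^n$, we obtain, for $r$ small enough:
\begin{equation}
\label{eq:Dn}
v_r(D_n x) \geq v_r(x) - 1 \qquad \text{for all } x \in W(\Ft)
\text{ and all } n.
\end{equation}

\begin{prop}
\label{prop:chain}
Let $A_2$ be a chart with coordinate $z_2$. For all $y \in A_2^\ur$, the
element $D_n(y)$ is divisible by $p^n$ and
$$D_n(y) \equiv D_n(z_2) \cdot \frac{dy}{dz_2} \pmod{p^{2n}}.$$
\end{prop}

\begin{proof}
Since $\varphi$ is a lift of Frobenius on $A_2^\ur$, Dwork's lemma gives
$\varphi^n(y) = \sum_{i=0}^n p^i y_i^{p^{n-i}}$ with $y_i \in A_2^\ur$. Each
$y_i$ is congruent modulo $p$ to an element of $A^\ur$. Therefore
$\varphi^n(y) \in A^\ur + p^n \WW$, which proves the first assertion. For
$a, a' \in A^\ur$ and $x, x' \in \WW$, we have
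$$\ell\big((a + p^n x)(a' + p^n x')\big) \equiv
a \, \ell(p^n x') + a' \, \ell(p^n x) \pmod{p^{2n}}.$$
It follows that $D_n$ induces a $W$-linear derivation from $A_2^\ur$ to $p^n
W(\Omega)/p^{2n} W(\Omega)$. As $\bar z_2$ is a $p$-basis of $F^\sep$, the
module of differentials of $A_2^\ur/p^n$ over $W$ is free on $dz_2$. The
congruence follows.
\end{proof}

The operator $p^{-n} \ell\varphi^n$ is a substitute for the operator $F^n d$
of the de Rham--Witt complex, projected away from the direction of $A$. We
now show that, when $A_2 \neq A$, this projection can be chosen so that
little is lost.

\begin{lemme}
\label{lem:nondeg}
Suppose that $A_2 \neq A$. There are a test form $\ell$, an integer $\kappa
\geq 1$ and constants $r, C > 0$ such that, for all $n \geq 1$, one has
$D_n(z_2) = p^{n+\kappa} e_n$, where $e_n$ is a unit with $v_r(e_n^{-1})
\geq -C$.
\end{lemme}

\begin{proof}
We have $z_2 \notin A$, since otherwise $z_2$ would be a coordinate of $A$.
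Let $\kappa \geq 1$ be the largest integer such that $z_2 \in A + p^\kappa
W(\Ft)$. As $A^\dagger$ is $p$-adically dense in $A$, we can write
$$z_2 = z_1 + p^\kappa e, \qquad z_1 \in A^\dagger, \quad e \in
W^\dagger(\Ft), \quad \bar e \notin F.$$
Then $z_1$ is a coordinate of $A$, and some component $e_\alpha$ with
$\alpha \neq 0$ is a unit of $A^\dagger$. Take $\ell(x) =
x_\alpha/e_\alpha$, so that $\ell(e) = 1$.

Write $\varphi^n(z_2) = S_n(z_2)$, where $S_n(X)$ is a Laurent series over
$W$. We have $S_1 = X^p + p\Delta$, hence $S_1' = pa$ with $a = X^{p-1} +
\Delta'$. The overconvergent series $a$ is a unit, because $X^{p-1}$ is not
a derivative modulo $p$. By the chain rule, $S_n' = p^n a_n$ where
$a_n(z_2) = \prod_{j < n} \varphi^j(a(z_2))$.

Fix $r$ small, independently of $n$, and put $s = r/p^n$. By \eqref{eq:vr},
$$v_s\big(a_n(z_2)^{\pm 1}\big) \geq \pm C_n, \qquad \text{where } \
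C_n = s \, v(\bar a) (1 + p + \cdots + p^{n-1}).$$
The numbers $C_n$ are bounded. By Lemma \ref{lem:decomp}, these inequalities
concern the Gauss valuations of the series $a_n^{\pm 1}$. They therefore
remain true with $z_1$ in place of $z_2$.

Denote divided derivatives by $f^{[m]}$. Taylor's formula reads $S_n(z_2) =
\sum_m S_n^{[m]}(z_1) (p^\kappa e)^m$, and $m S_n^{[m]} = p^n a_n^{[m-1]}$
for $m \geq 1$. Applying $\ell$, we find
$$\ell(\varphi^n z_2) = p^{n+\kappa} a_n(z_1) (1 + \delta_n), \qquad
\delta_n = \sum_{m \geq 2} \frac{p^{(m-1)\kappa}} m \cdot
\frac{a_n^{[m-1]}(z_1)}{a_n(z_1)} \cdot \ell(e^m).$$
Since $p$ is odd, the first factor of the $m$-th term has $p$-adic valuation
at least $(m-1)/2$. In particular $p$ divides $\delta_n$. The second factor
has $v_s \geq -(m-1)s$. By \eqref{eq:ell}, the third has $v_s \geq -C'ms$,
with $C'$ independent of $m$ and $n$. So $v_s(\delta_n) \geq 0$ if $r$ is
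small enough, and then $v_s((1+\delta_n)^{-1}) \geq 0$. The element $e_n =
\varphi^{-n}\big(a_n(z_1)(1+\delta_n)\big)$ thus satisfies $v_r(e_n^{-1})
\geq -C_n$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:frob}}

By Remark \ref{rem:lifts}, it suffices to prove the following statement.

\begin{theo}
\label{theo:twocharts}
If a representation $V$ of $G_F$ is overconvergent for two distinct charts,
then $I_F$ has finite image on $V$.
\end{theo}

\begin{proof}
Let $A$ and $A_2$ be the charts, and let $Y$ and $Y_2$ be overconvergent
period matrices of the same $\rho$. The matrix $P = Y_2 Y^{-1}$ is fixed by
$G_F$, so it lies in $\GL_d(W^\dagger(\Ft))$. Put $N = \frac{dY_2}{dz_2}
Y_2^{-1}$, and take $\ell$ as in Lemma \ref{lem:nondeg}. Since $D_n$ is
$A^\ur$-linear, Proposition \ref{prop:chain} gives
$$D_n(P) = D_n(Y_2) \, Y^{-1} \equiv p^{n+\kappa} e_n \, NP \pmod{p^{2n}}.$$
For $n > \kappa$, the matrix $NP$ is therefore congruent modulo
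$p^{n-\kappa}$ to $p^{-n-\kappa} e_n^{-1} D_n(P)$. By \eqref{eq:Dn} and
Lemma \ref{lem:nondeg}, the latter has $v_r \geq -n-C$, for a small $r$ and
a constant $C$ independent of $n$. Lemma \ref{lem:approx} shows that $NP$ is
overconvergent. Hence $N$ has entries in $A_2^\dagger$, and Theorem
\ref{theo:tsuzuki} applies.
\end{proof}

\subsection{Additive relations between several charts}

A family of additive characters can be linearly dependent while being
pairwise independent. We therefore need a variant for any number of charts.

\begin{prop}
\label{prop:several}
Let $(A_i)_{i \in S}$ be a finite family of pairwise distinct multiplicative
charts, with derivations $\partial_i = [q_i] \frac d{d[q_i]}$. Let $y_i \in
A_i^\ur$ be such that $\partial_i y_i \in A_i$ for all $i$ and $\sum_i y_i
\in W^\dagger(\Ft)$. Then $\partial_i y_i \in A_i^\dagger$ for all $i$.
\end{prop}

\begin{proof}
We argue by induction on the size of $S$. If $S = \{i\}$, then $y_i \in
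A_i^\dagger$ and we are done. Otherwise fix two distinct indices, say $1$
and $2$. We prove the assertion for $i = 2$, using the operators attached to
$A = A_1$.

For $i \neq 1$, choose a lift $\tilde q_i \in A^\dagger$ of $q_i$ and put
$h_i = \log([q_i]/\tilde q_i) \in pW^\dagger(\Ft)$. We have $h_i \notin A$,
since otherwise $[q_i] \in A$ and $A_i = A$. We also have $\varphi(h_i) -
ph_i = \log(\tilde q_i^{\,p}/\varphi(\tilde q_i)) \in A$. The $h_i$ thus
define nonzero vectors of the $A[1/p]$-vector space $(W(\Ft)/A)[1/p]$, on
which $\varphi$ acts by $p$.

Extract from these vectors a basis of their $\Q_p$-span which contains
$h_2$. It remains free over $A[1/p]$. Indeed, in a relation of minimal
length with one coefficient equal to $1$, all the coefficients are fixed by
$\varphi$, hence lie in $\Q_p$. The matrix formed by the components of index
$\alpha \neq 0$ of these basis vectors therefore has a maximal minor which
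is invertible in $A^\dagger[1/p]$. So there is a test form $\ell$ which maps
$h_2$ to a power of $p$ and the other basis vectors to $0$. Then $\mu_i =
\ell(h_i)$ lies in $\Z_p$ for all $i \neq 1$, and $\mu_2 \neq 0$.

From $[q_i]^{p^n} \equiv \tilde q_i^{\,p^n} (1 + p^n h_i) \pmod{p^{2n}}$ we
get $D_n([q_i]) \equiv p^n \mu_i [q_i] \pmod{p^{2n}}$. By Proposition
\ref{prop:chain}, it follows that $D_n \equiv p^n \mu_i \partial_i
\pmod{p^{2n}}$ on $A_i^\ur$. As $D_n(y_1) = 0$, we obtain
$$\sum_{i \neq 1} \mu_i \partial_i y_i \equiv
p^{-n} D_n\Big(\sum_{i \in S} y_i\Big) \pmod{p^n}.$$
By \eqref{eq:Dn} and Lemma \ref{lem:approx}, the left-hand side lies in
$W^\dagger(\Ft)$. The induction hypothesis, applied to the elements $\mu_i
\partial_i y_i$, gives $\partial_2^2 y_2 \in A_2^\dagger$. We conclude by
\eqref{eq:prim}.
\end{proof}

\section{The poles of the connection}
\label{sec:poles}

Theorem \ref{theo:twocharts} recovers the chart from the representation. For
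a Kummer tower this gives the variable $u$, up to a constant, but not yet the
polynomial $E$. We will read the latter off the poles of $\nabla$.

\subsection{Representations coming from a tower}

Let $\T$ be a tower with chart $A$, and let $F'/F$ be finite and separable.
A representation of $G_{F'}$ \emph{comes from $\T$} if it extends to an open
subgroup $G'$ of $G_K$ containing $G_{F'}$.

When $\T$ is a Kummer tower we write $u = [q]$, so that $\partial = u \frac
d{du}$. Let $\R$ and $\R'$ be the Robba rings of $A$ and $A'$, and let $\M$
and $\M'$ be their fields of fractions. The ring $\R' = A'^\dagger
\otimes_{A^\dagger} \R$ is finite over $\R$, and $\varphi$ and $\partial$
extend to it. An element $f \in \R'$ lies in $A'^\dagger[1/p]$ if and only
if $v_r(f)$ is bounded below as $r \to 0$. For an overconvergent
representation $V$ of $G_{F'}$, put $D_\rig(V) = \R' \otimes D^\dagger(V)$.
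A \emph{$\lambda$-connection} on $V$ is an additive map $\nabla : D_\rig(V)
\to \lambda^{-1} D_\rig(V)$ such that $\nabla(fx) = \partial(f) x + f
\nabla(x)$ and $\nabla\varphi = p\varphi\nabla$.

\begin{theo}[{\cite[\S 1.2]{gao}, \cite[\S 2]{poyeton}}]
\label{theo:gao}
For a Kummer tower, the restriction to $G_F$ of a representation $V$ of
$G_K$ has a $\lambda$-connection, functorial in $V$.
\end{theo}

This connection is $t^{-1} \log \tau$, where $t = \log[\varepsilon]$. Up to
a constant factor, it is the operator $\lambda^{-1} N_\nabla$ of these
references.

\begin{cor}
\label{cor:comes}
Let $V$ be a representation of an open subgroup $G' \supset G_{F'}$ of
$G_K$. Its restriction to $G_{F'}$ is $A'$-overconvergent. In the Kummer
case it has a $\lambda$-connection, functorial in $V$.
\end{cor}

\begin{proof}
As a representation of $G'$, the space $V$ is functorially a direct summand
of $\mathrm{Ind}_{G'}^{G_K} V$. Apply Theorems \ref{theo:oc} and
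\ref{theo:gao} to the induced representation, extend scalars to $\R'$, and
compose $\nabla$ with the inclusion and the projection.
\end{proof}

Let $Y$ be an overconvergent period matrix, let $B = \varphi(Y)Y^{-1}$, and
let $-N$ be the matrix of $\nabla$ in the basis of the columns of $Y^{-1}$.
The relation $\nabla\varphi = p\varphi\nabla$ becomes
\begin{equation}
\label{eq:compat}
\partial B + BN = p \, \varphi(N) B.
\end{equation}
The matrix $\partial(Y) Y^{-1}$, which has entries in $A'$, satisfies the
same equation.

\subsection{Two lemmas on the Frobenius}

In this subsection $\T$ is a Kummer tower. The first lemma rests on the
known fact that $u \mapsto u^p$ has no nonconstant meromorphic eigenfunction
(see the introduction of \cite{wei} for its history).

\begin{lemme}
\label{lem:eigen}
If $f \in \M'$ satisfies $\varphi(f) = p^j f$ with $j \in \Z \setminus
\{0\}$, then $f = 0$. If $(x_j)_{j \geq 0}$ are vectors of a
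finite-dimensional $\varphi$-module over $\M'$ with $\varphi(x_j) = p^{-j}
x_j$, then $x_j = 0$ for $j$ large.
\end{lemme}

\begin{proof}
Suppose first that $f \in \M$. Since $f = p^{-jn} \varphi^n(f)$, we have
$f(\zeta u) = f(u)$ for all $\zeta \in \mu_{p^\infty}$. This holds near the
boundary, hence on the whole annulus where $f$ is defined. So $f$ takes some
value infinitely often on one circle, and is constant. Comparing $p$-adic
valuations gives $f = 0$. In general, the coefficients of the minimal
polynomial $X^m + a_1 X^{m-1} + \cdots + a_m$ of $f$ over $\M$ satisfy
$\varphi(a_i) = p^{ij} a_i$. They vanish, and so does $f$.

For the second assertion, we show that the nonzero $x_j$ are linearly
independent. In a relation $x_i + \sum_{j \neq i} a_j x_j = 0$ of minimal
length, applying $p^i\varphi$ gives $\varphi(a_j) = p^{j-i} a_j$. Hence all
the $a_j$ vanish, which is absurd.
\end{proof}

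\begin{lemme}
\label{lem:bounded}
Let $m \geq 1$, let $B \in \GL_d(A'^\dagger)$, and let $Z$ be a matrix over
$A'^\dagger[1/p]$. The equation $X - p^m B^{-1}\varphi(X) B = Z$ has at most
one solution over $A'[1/p]$. Every solution over $\R'$ has its entries in
$A'^\dagger[1/p]$.
\end{lemme}

\begin{proof}
Uniqueness follows by comparing $p$-adic valuations. For a solution over
$\R'$ and $r$ small, the equation gives $v_r(X) \geq \min(v_{pr}(X), -C)$
with $C$ independent of $r$. So $v_r(X)$ is bounded below as $r \to 0$.
\end{proof}

\subsection{Comparison of two connections}

\begin{prop}
\label{prop:twopoles}
Let $\T_1$ and $\T_2$ be Kummer towers with the same chart, such that
$\lambda_1$ and $\lambda_2$ have no common zero. If a representation $V$ of
$G_{F'}$ comes from both towers, then $I_{F'}$ has finite image on $V$.
\end{prop}

\begin{proof}
The module $D_\rig(V)$ and the derivation $\partial$ are the same for both
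towers. Let $\nabla_i$ be a $\lambda_i$-connection on $V$. The difference
$\Phi = \nabla_1 - \nabla_2$ is a meromorphic endomorphism with
$\varphi(\Phi) = p^{-1}\Phi$. Let $\nabla_1$ act on endomorphisms in the
usual way. Then $\varphi(\nabla_1^j \Phi) = p^{-j-1} \nabla_1^j \Phi$, so
$\nabla_1^j \Phi = 0$ for $j$ large by Lemma \ref{lem:eigen}.

Let $x$ be a zero of $\lambda_2$ near the boundary. At $x$, the connection
$\nabla_1$ is holomorphic and the vector field $\partial$ does not vanish.
So $\nabla_1$ raises the order of a pole at $x$ by exactly one. It follows
that $\Phi$ has no pole at $x$, and neither does $\nabla_2 = \nabla_1 -
\Phi$.

The matrix $N$ attached to $\nabla_2$ therefore has entries in $\R'$. By
\eqref{eq:compat} and Lemma \ref{lem:bounded}, it is overconvergent and
equal to $\partial(Y)Y^{-1}$. Theorem \ref{theo:tsuzuki} concludes the
proof.
\end{proof}

The additive characters that we will meet need not extend to an open
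subgroup of $G_K$. They satisfy a weaker condition.

\begin{deftn}
Let $\T$ be any tower. A homomorphism $\eta : G_{F'} \to \Q_p$ is a
\emph{$\T$-coefficient} if there are an exact sequence $0 \to U \to
\widetilde U \to \Q_p \to 0$ of representations of an open subgroup $G'
\supset G_{F'}$ of $G_K$, a lift $\tilde v \in \widetilde U$ of $1$, and a
$G_{F'}$-invariant linear form $\psi$ on $U$, such that $\eta(g) = \psi(g
\tilde v - \tilde v)$ for all $g \in G_{F'}$.
\end{deftn}

\begin{prop}
\label{prop:coeff}
Let $\eta$ be a $\T$-coefficient. There is $y \in (A^\ur \cap
W^\dagger(\Omega))[1/p]$ such that $g(y) - y = \eta(g)$ for all $g \in
G_{F'}$. In the Kummer case, for every large $m$, there is $w \in
\R'[1/\lambda]$ such that
$$(p^m\varphi - 1) \, w = \partial^m (\varphi - 1) \, y.$$
\end{prop}

\begin{proof}
By Corollary \ref{cor:comes} and a count of dimensions, $1$ lifts to some
$e \in D^\dagger(\widetilde U)$. The element $y = \psi(\tilde v - e)$ has
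the first property.

In the Kummer case, give $\widetilde U$ its $\lambda$-connection. It
preserves $D_\rig(U)[1/\lambda]$. The image $a$ of $\nabla e$ in the
quotient $\R'[1/\lambda]$ satisfies $a = p\varphi(a)$, so it is zero. Hence
$\nabla^i e \in D_\rig(U)[1/\lambda]$ for all $i \geq 1$.

Put $\psi_j = \nabla^j \psi$, computed in the dual of
$D_\rig(U)[1/\lambda]$. We have $\varphi(\psi_j) = p^{-j}\psi_j$, so $\psi_m
= 0$ for $m$ large by Lemma \ref{lem:eigen}. Since $(\varphi-1) y =
-\psi((\varphi-1)e)$, the Leibniz rule gives
$$\partial^m (\varphi-1) y
= -\sum_{j < m} \binom m j \psi_j\big((p^{m-j}\varphi - 1) \nabla^{m-j} e\big)
= -(p^m\varphi - 1) \sum_{j < m} \binom m j \psi_j(\nabla^{m-j} e).$$
This provides $w$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:crit}}

Necessity is Corollary \ref{cor:comes}. For sufficiency we rebuild the
Galois action from the connection by Taylor's formula, as is done for
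semistable representations in \cite[\S 3.3.2]{caruso}. Let $c : G_K \to
\Z_p$ be the cocycle defined by $g(u) = [\varepsilon]^{c(g)} u$. The group
$G_n = \Gal(\bar K/K(\pi_n))$ is $c^{-1}(p^n\Z_p)$.

For an interval $I = [r_1, r_2]$, let $\BB^I$ be the completion of
$W(\O_\Omega)[1/pu]$ for $v_I = \min(v_{r_1}, v_{r_2})$. We use the
following standard facts \cite{berger,ff}. The group $G_K$ acts continuously
on $\BB^I$. Restriction to a smaller interval is injective. The element $t$
is a multiple of $\lambda$ in $\BB^I$. An element $x \in \BB^{[r,pr]}$ such
that $\varphi(x) = x$ in $\BB^{[r,r]}$ is a global function on the
Fargues--Fontaine curve, hence lies in $\Q_p$.

Let $\rho$ be an overconvergent representation of $G_F$ with a
$\lambda$-connection, and let $Y$, $B$, $N$ be as in \eqref{eq:compat}.
Choose $r$ small, such that $Y^{\pm 1}$, $B^{\pm 1}$ and $\lambda N$ converge
on $I = [r,pr]$ and $\lambda$ does not vanish on the two boundary circles of
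$I$. Put
$$N_0 = 1, \qquad N_{m+1} = \partial N_m + N_m N, \qquad
T(X) = \sum_{m \geq 0} N_m \frac{X^m}{m!}.$$
Then $T$ is the unique formal solution of $dT/dX = e^{X\partial}(N) \, T$
with $T(0) = 1$. Uniqueness of solutions and \eqref{eq:compat} give
\begin{equation}
\label{eq:formal}
T(X+X') = e^{X\partial}(T(X')) \cdot T(X), \qquad
\varphi(T)(pX) \cdot B = e^{X\partial}(B) \cdot T(X).
\end{equation}
By induction, $\lambda^m N_m$ is holomorphic on $I$ and $v_I(\lambda^m N_m)
\geq -Cm$. Since $\lambda$ divides $t$, for $n$ large and $g \in G_n$ the
series $P_g = T(c(g)t)$ converges in $\GL_d(\BB^I)$. It depends continuously
on $g$.

On the boundary circles the $N_m$ are holomorphic. If $n$ is large, $g \in
G_n$ acts there on Laurent series in $u$ as $e^{c(g) t \partial}$. Hence
\eqref{eq:formal} gives $P_{gh} = g(P_h) P_g$ and $\varphi(P_g) B = g(B)
P_g$. By the second relation, the matrix
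$$\rho'(g) = Y^{-1} P_g^{-1} \, g(Y)$$
is fixed by $\varphi$, so it lies in $\GL_d(\Q_p)$. By the first, $\rho'$ is
a homomorphism on $G_n$. It is continuous, and it extends $\rho$ because
$P_g = 1$ for $g \in G_F$. \qed

\section{Independence of towers}
\label{sec:indep}

We now prove Theorem \ref{theo:indep}. As in the classical open image
theorems for products (see for instance \cite{ribet}), Goursat's lemma
reduces the problem to simple and to abelian quotients of Lie algebras.

\subsection{Quotients of the Lie algebra of the image}

\begin{lemme}
\label{lem:lie}
Let $\T$ be a tower, let $\rho$ be a representation of $G_K$, and let $\h$
be the Lie algebra of $\rho(G_F)$.
\begin{enumerate}
\item If $\s$ is a simple nonabelian quotient of $\h$, then for $F'$ large
enough the adjoint representation of $G_{F'}$ on $\s$ comes from $\T$.
\item If $\nu : \h \to \Q_p$ is a morphism of Lie algebras, then for $F'$
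large enough $\nu \circ \log \circ \rho : G_{F'} \to \Q_p$ is a
$\T$-coefficient.
\end{enumerate}
\end{lemme}

\begin{proof}
We may add a summand to $\rho$. In the cyclotomic case we add the cyclotomic
character $\chi$. In the Kummer case we add $\big(\begin{smallmatrix} \chi &
c \\ 0 & 1 \end{smallmatrix}\big)$. Let $\g$ be the Lie algebra of
$\rho(G_K)$. In the first case $\h$ is an ideal of codimension $1$ in $\g$.
In the second case $\g$ surjects onto the algebra of affine vector fields
$\Q_p \frac d{dx} \oplus \Q_p \, x\frac d{dx}$, and $\h$ is the inverse
image of $\Q_p \, x \frac d{dx}$.

In both cases $\h$ contains an ideal of $\g$ with solvable quotient. So $\h$
surjects onto the largest semisimple quotient of $\g$, with solvable kernel.
Hence $\s$ is a simple quotient of $\g$, and an open subgroup of $G_K$ acts
on it. This proves the first assertion.

For the second, representations of $\g$ integrate to an open subgroup. It
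therefore suffices to find a finite-dimensional $\g$-module $U$, a cocycle
$b : \g \to U$ and an $\h$-invariant form $\psi$ on $U$ with $\psi \circ b =
\nu$ on $\h$.

In the cyclotomic case, take $U = \h/[\h,\h]$ and $\psi = \nu$. Let $b$ be
the projection on $\h$ and zero on a complementary line.

In the Kummer case, the $\g$-module coinduced from the trivial $\h$-module
is $\Q_p[[x]]$. By Shapiro's lemma, restriction and evaluation at $0$ give
an isomorphism $H^1(\g, \Q_p[[x]]) \to H^1(\h, \Q_p)$. Let $U$ be the
submodule of polynomials of degree $\leq m$, and let $\gamma \in \g$ lift $x
\frac d{dx}$. The cochain complex of $\Q_p[[x]]/U$ has underlying space
$\prod_{j > m} \Hom(\wedge^\bullet \g, \Q_p) \, x^j$. On the $j$-th factor,
$\gamma$ acts as $j$ plus an endomorphism independent of $j$. For $m$ large
this action is invertible. But $\gamma$ acts as zero on cohomology, by
Cartan's formula. Hence $H^1(\g, \Q_p[[x]]/U) = 0$, and $\nu$ comes from
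$H^1(\g, U)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:indep}}

By Lemma \ref{lem:samechart}, the family of towers has the following
property.
\begin{itemize}
\item[$(*)$] If two of the towers have the same chart, then both are Kummer
towers and their functions $\lambda$ have no common zero.
\end{itemize}
This is all that we use. By the criterion in the same lemma, $(*)$ still
holds when each $K_i$ is replaced by the completion of its maximal
unramified extension. We may thus assume that $k$ is algebraically closed,
so that $I_F = G_F$.

Let $\h_i$ be the Lie algebra of $\rho_i(G_F)$, and let $\h \subset
\bigoplus_i \h_i$ be the Lie algebra of the image of $G_F$ in the product.
Suppose that this inclusion is strict. Choose a minimal subset $S' \subset
S$ such that $\h \to \bigoplus_{j \in S'} \h_j$ is not surjective, and let
$i \in S'$. By Goursat's lemma, $\h_i$ and $\bigoplus_{j \in S' \setminus
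\{i\}} \h_j$ have a common nonzero quotient on which the two projections of
$\h$ agree. We may take this quotient to be either simple and nonabelian, or
of dimension $1$. We rule out both cases.

\paragraph{The simple case.}
A simple nonabelian quotient $\s$ of a direct sum is a quotient of one
summand $\h_j$. By Lemma \ref{lem:lie}, for $F'$ large, the adjoint
representation of $G_{F'}$ on $\s$ comes from both $\T_i$ and $\T_j$. It has
infinite image. By Corollary \ref{cor:comes} and Theorem
\ref{theo:twocharts}, we have $A_i' = A_j'$, hence $A_i = A_j$. Now $(*)$
and Proposition \ref{prop:twopoles} give a contradiction.

\paragraph{The abelian case.}
By Lemma \ref{lem:lie}, for $F'$ large, there are $\T_i$-coefficients
$\eta_i : G_{F'} \to \Q_p$, not all zero, whose sum is zero. Let $y_i$ be
given by Proposition \ref{prop:coeff}. After multiplying by a power of $p$,
we may assume that $y_i \in A_i^\ur \cap W^\dagger(\Omega)$. The elements
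$\partial_i y_i$ and $\sum_i y_i$ are fixed by $G_{F'}$. They lie
respectively in $A_i'$ and in $W^\dagger(\Ft')$.

We claim that every $\partial_i y_i$ is overconvergent. Group the indices
into classes $J$ according to their chart, and put $y_J = \sum_{i \in J}
y_i$. The derivation $\partial$ is the same within a class. Proposition
\ref{prop:several}, applied over $F'$, shows that each $\partial y_J$ is
overconvergent. This proves the claim for the classes with one element.

A class $J$ with several elements consists of Kummer towers, by $(*)$. For
$m$ large and $i \in J$, let $w_i \in \R'[1/\lambda_i]$ be given by
Proposition \ref{prop:coeff}. The element $\sum_{i \in J} w_i - \partial^m
y_J$ of $\M'$ is killed by $p^m\varphi - 1$, so it is zero by Lemma
\ref{lem:eigen}. Thus $\sum_{i \in J} w_i$ has no pole. The $\lambda_i$ have
pairwise no common zero, so each $w_i$ lies in $\R'$. By Lemma
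\ref{lem:bounded}, $w_i$ is overconvergent and equal to $\partial^m y_i$.
The claim now follows from \eqref{eq:prim}.

Theorem \ref{theo:tsuzuki}, applied to the period matrix
$\big(\begin{smallmatrix} 1 & y_i \\ 0 & 1 \end{smallmatrix}\big)$, shows
that $\eta_i$ has finite image. So all the $\eta_i$ vanish, which is a
contradiction. Therefore $\h = \bigoplus_i \h_i$, and the theorem is proved.
\qed

\subsection{Recovering the tower}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Let $Q$ be the image of $I_F$ on the common subquotient. The image of $I_F$
in $\rho_1(I_F) \times \rho_2(I_F)$ lies in the fibre product over $Q$. As
$Q$ is infinite, this subgroup has infinite index. By Theorem
\ref{theo:indep}, the towers are equivalent.
\end{proof}

\begin{rem}
For a Kummer tower, $I_F$ has infinite image on a representation of $G_K$ as
soon as the inertia group of $K$ does. Indeed, in the proof of Lemma
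\ref{lem:lie} (with $k$ algebraically closed), $\h$ generates $\g$ as an
ideal. The corollary thus applies to every representation which is not
potentially unramified, for example to the Tate module of any non-étale
$p$-divisible group over $\O_K$.

For a cyclotomic tower with $K/\Q_p$ finite, it shows that the
$\varphi$-module recovers $\Gamma$. If $I_F$ has infinite image on $V$, then
every automorphism of $F$ which preserves the isomorphism class of
$V|_{G_F}$ comes from an automorphism of $K_\infty$. These automorphisms
therefore form a group in which $\Gamma$ has finite index.
\end{rem}

Mochizuki \cite{mochizuki} showed that a finite extension of $\Q_p$ is
determined by its Galois group with the ramification filtration. This fails
for $K_\infty$, whose filtered Galois group is that of $k((u))$. Adding the
cyclotomic character repairs it.

\begin{cor}
\label{cor:anab}
Let $K_{1,\infty}$ and $K_{2,\infty}$ be Kummer towers over finite
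extensions of $\Q_p$. Let $\alpha$ be an isomorphism between their absolute
Galois groups which preserves the cyclotomic characters and the upper
ramification filtrations given by the fields of norms. Then $\alpha$ is
induced by an isomorphism $\bar K_1 \to \bar K_2$ which maps $K_{1,\infty}$
onto $K_{2,\infty}$.
\end{cor}

\begin{proof}
Abrashkin \cite{abrashkin} proved that an isomorphism between the absolute
Galois groups of two local fields of characteristic $p$ with finite residue
fields, if it preserves the upper ramification filtrations, is induced by an
isomorphism of fields. So $\alpha$ comes from an isomorphism of the fields
of norms. By Corollary \ref{cor:rigid}, applied to the cyclotomic
characters, the latter is induced up to Frobenius by an isomorphism $f :
K_{1,\infty} \to K_{2,\infty}$. Thus $f$ induces $\alpha$ up to an inner
automorphism, which is absorbed in the choice of an extension of $f$ to
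$\bar K_1$.
\end{proof}

\section{Some perspectives}

\subsubsection*{Other towers}

Theorem \ref{theo:frob} holds for all overconvergent lifts, but Theorem
\ref{theo:indep} is proved only for Kummer and cyclotomic towers. One should
not expect it for every $p$-adic Lie tower. Over $\bar{\mathbb F}_p$, the
Lubin--Tate groups of two quadratic extensions of $\Q_p$ have the same
reduction, on which their Galois groups share the subgroup $\Z_p^\times$.
The subtowers fixed by $\Z_p^\times$ then have the same tilt, and a common
character of infinite order. For such a subtower, Wei \cite{wei} has
constructed an overconvergent lift of Frobenius with nonconstant meromorphic
invariants, so the proof of Lemma \ref{lem:eigen} does not apply. We do not
know whether all coincidences between towers come from $p$-divisible groups
in a similar way.

\subsubsection*{The torsion case}

Fix two inequivalent towers. Is the ramification bounded among the torsion
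representations of $G_F$ which extend to both full groups $G_{K_1}$ and
$G_{K_2}$? This would be a finite-level form of Corollary \ref{cor:rigid}.
Our estimates depend on the radius of overconvergence and do not give it.

\subsubsection*{Descent to the bottom of the tower}

Theorem \ref{theo:crit} produces a representation of $G_n$ for some $n$. It
would be useful to read the smallest such $n$ on the pair $(\varphi,
\nabla)$, and in particular to decide when the representation extends to
$G_K$.

\end{document}
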